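# Twisted sums of $c_0$ and $C(K)$ beyond the continuum hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that $\operatorname{Ext}(C(K),c_0)\ne0$ for every nonseparable scattered compact space $K$, of any height and weight. If $2^{\omega}<2^{\omega_1}$, the same holds for every nonmetrizable scattered compact space. Under Martin's axiom, a Banach space $Y$ of density less than $\mathfrak c$ satisfies $\operatorname{Ext}(Y,c_0)=0$ if and only if it embeds in $\ell_\infty$. Under a hypothesis strictly weaker than CH, we determine all compact $K$ with $\operatorname{Ext}(C(K),c_0)=0$. We also show that the positive answer to the Cabello–Castillo–Kalton–Yost problem does not imply CH, and that $\operatorname{Ext}^2(c_0(\omega_1),c_0)=0$ is consistent.

## 1. Introduction

Banach spaces are real and compact spaces are Hausdorff. We write $\operatorname{Ext}(Y,Z)=0$ if every exact sequence $0\to Z\to X\to Y\to0$ of Banach spaces splits. By Sobczyk's theorem, $\operatorname{Ext}(C(K),c_0)=0$ when $K$ is metrizable. Cabello Sánchez, Castillo, Kalton and Yost [CCKY] asked whether the converse holds.

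Castillo [Ca] proved under CH that $\operatorname{Ext}(C(K),C(S))\neq0$ whenever $K,S$ are infinite compacta of finite height and $K$ is nonmetrizable. For every infinite scattered compact $S$, the space $C(S)$ contains a complemented copy of $c_0$. So $\operatorname{Ext}(C(K),c_0)\ne0$ implies $\operatorname{Ext}(C(K),C(S))\ne0$ for all such $S$, and we state our results for $c_0$.

### Previous results

The strongest results I know of in this direction give $\operatorname{Ext}(C(K),c_0)\neq0$ in the following cases.

1. CH holds and $K$ is nonmetrizable (Avilés, Marciszewski and Plebanek [AMP, Theorem 5.8]).
2. $K$ has finite height and $|K|\ge\operatorname{cf}(\mathfrak c)$ [AMP, Theorem 6.2]. Correa [Co] had proved this under Martin's axiom (MA).
3. $K$ is scattered and nonseparable, and either $w(K)=\omega_1$ (Marciszewski and Plebanek [MP, Corollary 9.6]), or MA holds and $w(K)<\mathfrak c$ [Co].
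4. $\mathfrak c<2^{\omega_1}$ and $K$ is scattered of weight $\omega_1$ [AMP, Section 4].

In the other direction, MA implies $\operatorname{Ext}(C(K),c_0)=0$ if $K$ is separable, zero-dimensional, of weight less than $\mathfrak c$, and its clopen algebra has the *local extension property* [MP]. This covers small Cantor cubes and, by Correa and Tausk [CT2], small separable spaces of finite height. Infinite height is left open in [CT2].

### New results

**Theorem A.** *Let $K$ be a scattered compact space of arbitrary height. Then $\operatorname{Ext}(C(K),c_0)\neq0$ in each of the following cases:*

- (a) *$K$ is nonseparable (for instance, $|K|>\mathfrak c$);*
- (b) *$K$ is nonmetrizable and $\mathfrak c<2^{\omega_1}$;*
- (c) *all but finitely many points of $K$ have a countable neighbourhood, and $2^{|K|}>\mathfrak c$ (for instance, $|K|\geq \operatorname{cf}(\mathfrak c)$).*

Part (a) removes both the weight restriction and MA from result 3. Part (b) removes the height restriction from Castillo's theorem and weakens CH at the same time. Part (c) is an analogue of result 2 that allows infinite height.

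**Theorem B.** *Assume MA. A Banach space $Y$ of density less than $\mathfrak c$ satisfies $\operatorname{Ext}(Y,c_0)=0$ if and only if it is isomorphic to a subspace of $\ell_\infty$. A compact space $K$ of weight less than $\mathfrak c$ satisfies $\operatorname{Ext}(C(K),c_0)=0$ if and only if it is separable.*

So neither the local extension property nor zero-dimensionality is needed. Theorem B also shows that A(a) is sharp: under MA it accounts for every scattered $K$ of weight less than $\mathfrak c$ with $\operatorname{Ext}(C(K),c_0)\ne0$.

Consider next the statement

> **(U)** Every Boolean algebra of cardinality at most $\mathfrak c$ embeds in $\mathcal P(\omega)/\mathrm{fin}$.

CH implies MA + (U), by Parovičenko's theorem. Moreover, MA + (U) is consistent with the failure of CH [BFZ].

**Theorem C.** *If* (U) *holds and $2^{<\mathfrak c}=\mathfrak c$, then $\operatorname{Ext}(C(K),c_0)\ne0$ for every compact $K$ of weight at least $\mathfrak c$. Consequently, under MA +* (U), *every compact space $K$ satisfies*
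$$\operatorname{Ext}(C(K),c_0)=0\iff K\text{ is separable and }w(K)<\mathfrak c .$$

Result 1, and hence Castillo's theorem, is the case $\mathfrak c=\omega_1$ of Theorem C.

A compact space $L$ has a *small diagonal* if there is no $\omega_1$-sequence in $L^2\setminus\Delta$ such that every neighbourhood of the diagonal $\Delta$ contains a tail of it. Hušek's problem asks whether all such spaces are metrizable.

**Theorem D.** *Assume $\mathfrak c<2^{\omega_1}$. If $K$ is a nonmetrizable compact space with $\operatorname{Ext}(C(K),c_0)=0$, then $K$ has a nonmetrizable closed subspace with a small diagonal. Consequently, it is consistent with the failure of CH that $\operatorname{Ext}(C(K),c_0)\ne0$ for every nonmetrizable compact $K$.*

**Corollary E.** *Assume MA, and let $X$ be a Banach space of density less than $\mathfrak c$. For every $\varepsilon>0$, every operator $T$ from a closed subspace of $X$ into $\ell_\infty/c_0$ extends to $X$ with norm at most $(3+\varepsilon)\|T\|$. Moreover, $\operatorname{Ext}^2(X,c_0)=0$.*

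Under MA + ¬CH, the case $X=c_0(\omega_1)$ answers Question 4.2 of [LS] affirmatively.

Problem 1.2 of [AMP] asks for a consistent example with $w(K)\ge\mathfrak c$ and $\operatorname{Ext}(C(K),c_0)=0$. We do not settle it. By Theorem A, a scattered example would have to be separable and of cardinality exactly $\mathfrak c$, and would require $2^{\omega_1}=\mathfrak c$.

**Sources of the methods.** The partial order in Section 3 is a Banach space version of the one in [MP]. The new point is that it is always ccc. The coherent functions in Section 4 are a classical construction in the style of Hausdorff gaps. Counting arguments for this problem appear in [Ca, MP, AMP]. The use of many disjoint open sets together with almost disjoint families, in Section 5, is adapted from [CT1, AMP].

## 2. Quoted results

Let $Q:\ell_\infty\to\ell_\infty/c_0=C(\omega^*)$ be the quotient map, where $\omega^*=\beta\omega\setminus\omega$. A *lifting* of an operator $T:Y\to\ell_\infty/c_0$ is an operator $S:Y\to\ell_\infty$ with $QS=T$. Operators $Y\to\ell_\infty$ correspond to bounded sequences in $Y^*$.

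- **(F1)** $\operatorname{Ext}(Y,c_0)=0$ if and only if every operator $Y\to\ell_\infty/c_0$ has a lifting. See [AMP, Theorem 3.1].
- **(F2)** MA implies $2^{<\mathfrak c}=\mathfrak c$. It also implies that a nonempty compact space of weight less than $\mathfrak c$ is a continuous image of $\omega^*$ [vDP], and is separable if it is ccc [HJ].
- **(F3)** If $\kappa$ is regular and uncountable, every compact space of weight at least $\kappa$ has a closed subspace $L$ with $\kappa\le w(L)\le2^{<\kappa}$ [Ju].
- **(F4)** After adding Cohen reals to a model of CH, every compact space with a small diagonal is metrizable [DH].

We also use the following standard facts. Weight equals network weight for compact spaces. Hence, for regular uncountable $\kappa$, a compact space covered by fewer than $\kappa$ subspaces of weight less than $\kappa$ has weight less than $\kappa$. An infinite scattered compact $K$ is zero-dimensional, has a dense set of isolated points, and satisfies $w(K)=|K|$ and $C(K)^*=\ell_1(K)$. In particular, $|K|\le\mathfrak c$ if such a $K$ is separable.

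## 3. Lifting operators under Martin's axiom

In this section $B$ is the closed unit ball of $Y^*$, and $Y^*$ carries the weak\* topology.

**Lemma 1.** *Let $A\subseteq Y$, let $F\subseteq Y$ be finite, and let $\varepsilon>0$. There is a finite $R\subseteq A$ with the following property. For each $w\in2B$ vanishing on $R$, there is $w'\in2B$ vanishing on $A$ such that $|w(y)-w'(y)|<\varepsilon$ for all $y\in F$.*

*Proof.* The set of $w\in 2B$ for which such a $w'$ exists is open in $2B$ and contains $2B\cap A^\perp$. The latter set is the intersection of the downward directed family of compact sets $2B\cap R^\perp$, with $R\subseteq A$ finite. So one of these sets lies in the open set. ∎

**Proposition 2.** *Assume MA. Let $Y$ be a closed subspace of $\ell_\infty$ of density less than $\mathfrak c$. Every operator $T:Y\to\ell_\infty/c_0$ with $\|T\|<1$ has a lifting of norm at most $3$.*

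*Proof.* The coordinate functionals norm $Y$, so their absolutely convex hull is dense in $B$. We can therefore fix a countable dense subset $D$ of $3B$.

Compose $T$ with a linear, possibly unbounded, right inverse of $Q$. This gives linear functionals $t_m$ on $Y$, possibly discontinuous, with
$$Q\big((t_m(y))_{m<\omega}\big)=Ty\qquad(y\in Y).$$
For finite $F\subseteq Y$, call $m$ *good for $F$* if some $z\in B$ agrees with $t_m$ on $F$.

*Step 1: all but finitely many $m$ are good for $F$.*

Let $E=\operatorname{span}F$. Choose $\delta>0$ with $\|T\|<1-\delta$, and a finite $\delta$-net in the unit sphere of $E$. Since $\limsup_m|t_m(y)|=\|Ty\|$, for large $m$ we have $|t_m|\le1-\delta$ on the net. Then $\|t_m|_E\|\le1-\delta+\delta\|t_m|_E\|$, so $\|t_m|_E\|\le1$. Now apply the Hahn–Banach theorem.

*Step 2: the partial order.*

Let $\mathbb P$ consist of the triples $(s,F,k)$ such that $s\in D^{<\omega}$, $F\subseteq Y$ is finite, $k\geq1$ is an integer, and every $m\ge|s|$ is good for $F$. Put $(s',F',k')\le(s,F,k)$ if $s'$ extends $s$, $F'\supseteq F$, $k'\ge k$, and
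$$|s'(m)(y)-t_m(y)|<1/k\qquad\text{for }y\in F,\ |s|\le m<|s'|. \tag{1}$$
This relation is transitive. We have the following extension property.

(∗) *Given $(s,F,k)\in\mathbb P$, a finite $F'\supseteq F$ and $k'\ge k$, there are arbitrarily long $s'$ such that $(s',F',k')$ is a condition below $(s,F,k)$.*

Indeed, take any $n\ge|s|$ such that all $m\ge n$ are good for $F'$. Each $m$ with $|s|\le m<n$ is good for $F$, so the density of $D$ provides $s'(m)\in D$ satisfying (1).

*Step 3: $\mathbb P$ is ccc.*

Let $p_\xi=(s_\xi,F_\xi,k_\xi)$, $\xi<\omega_1$, be conditions. Put $A_\xi=\bigcup_{\zeta<\xi}F_\zeta$. Let $R_\xi\subseteq A_\xi$ be the finite set given by Lemma 1 for $A_\xi$, $F_\xi$ and $1/k_\xi$. By (∗), choose
$$q_\xi=(u_\xi,F_\xi\cup R_\xi,k_\xi)\le p_\xi .$$

For each limit $\xi>0$ there is $g(\xi)<\xi$ with $R_\xi\subseteq A_{g(\xi)}$. By Fodor's lemma, $g$ is constant on an uncountable set. The sets $A_\gamma$ and $D^{<\omega}$ are countable. Hence there are $\xi<\eta$ with
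$$R_\xi=R_\eta=R,\qquad u_\xi=u_\eta=u,\qquad k_\xi=k_\eta=k .$$

Fix $m\ge|u|$. As $q_\xi$ and $q_\eta$ are conditions, there are $z_1,z_2\in B$ with
$$z_1=t_m\text{ on }F_\xi\cup R,\qquad z_2=t_m\text{ on }F_\eta\cup R .$$
The functional $w=z_2-z_1\in2B$ vanishes on $R=R_\eta$. So there is $w'\in2B$ that vanishes on $A_\eta\supseteq F_\xi\cup R$ and satisfies $|w'-w|<1/k$ on $F_\eta$.

Put $z=z_1+w'\in3B$. On $F_\xi\cup R$ we have $z=t_m$. On $F_\eta$ we have $z-t_m=z-z_2=w'-w$. By the density of $D$, there is thus $d_m\in D$ with
$$|d_m(y)-t_m(y)|<1/k\qquad(y\in F_\xi\cup F_\eta\cup R).$$

Choose $n\ge|u|$ such that all $m\ge n$ are good for $F_\xi\cup F_\eta\cup R$. Then
$$\big(u^\frown(d_m)_{|u|\le m<n},\ F_\xi\cup F_\eta\cup R,\ k\big)$$
is a condition below both $q_\xi$ and $q_\eta$. So $p_\xi$ and $p_\eta$ are compatible.

*Step 4: the lifting.*

Let $H\subseteq Y$ be norm dense with $|H|<\mathfrak c$. By (∗), the sets
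$$\mathcal D_{y,j}=\{(s,F,k)\in\mathbb P: y\in F,\ k\ge j,\ |s|\ge j\}\qquad(y\in H,\ j\geq 1)$$
are dense. By MA, some filter $G$ meets them all. The first coordinates of the members of $G$ combine into a sequence $(\mu_m)_{m<\omega}$ in $3B$.

If $(s,F,k)\in G\cap\mathcal D_{y,j}$, then (1) gives $|\mu_m(y)-t_m(y)|<1/j$ for all $m\ge|s|$. Therefore the operator $Sy=(\mu_m(y))_m$ satisfies $QS=T$ on $H$, and by continuity on $Y$. Clearly $\|S\|\le3$. ∎

**Proof of Theorem B.** If $Y$ embeds in $\ell_\infty$, then $\operatorname{Ext}(Y,c_0)=0$ by Proposition 2 and (F1).

Conversely, suppose $\operatorname{Ext}(Y,c_0)=0$. The ball $B$ has weight less than $\mathfrak c$, so it is a continuous image of $\omega^*$ by (F2). This gives an isometric embedding $Y\to C(B)\to C(\omega^*)$. It has a lifting by (F1), and any lifting is an isomorphic embedding of $Y$ in $\ell_\infty$.

Now let $w(K)<\mathfrak c$, so that $C(K)$ has density less than $\mathfrak c$. If $K$ is separable, then $C(K)$ embeds in $\ell_\infty$. Conversely, suppose that measures $\nu_n$ define an embedding of $C(K)$ in $\ell_\infty$. Every nonempty open set then has positive $|\nu_n|$-measure for some $n$. So $K$ is ccc, and hence separable by (F2). ∎

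**Proof of Corollary E.** Take a quotient map $q:\ell_1(\Gamma)\to X$ that induces the norm of $X$, with $|\Gamma|<\mathfrak c$. Recall that $\ell_1(\mathfrak c)$ embeds isometrically in $\ell_\infty$.

Let $T$ be defined on $X_0\subseteq X$, and put $Y=q^{-1}(X_0)$. By Proposition 2, $Tq|_Y$ has a lifting of norm at most $(3+\varepsilon)\|T\|$. Extend this lifting, with the same norm, to $S:\ell_1(\Gamma)\to\ell_\infty$. The operator $QS$ vanishes on $\ker q$, so it induces the required extension of $T$.

Finally, $\ell_1(\Gamma)$ is projective, so $\operatorname{Ext}^2(X,c_0)\cong\operatorname{Ext}(\ker q,c_0)$. The latter is zero by Theorem B. ∎

## 4. Operators from transfinite sequences

Let $\kappa$ be a regular uncountable cardinal. Let $\ell_\infty^b(\kappa)$ be the space of bounded functions $\kappa\to\mathbb R$ that vanish from some ordinal on, with the supremum norm. Consider the statement

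> **$(J_\kappa)$** There are a bounded operator $J:\ell_\infty^b(\kappa)\to\ell_\infty/c_0$ and infinite sets $B_\alpha\subseteq\omega$, for $\alpha<\kappa$, such that $\lim_{n\in B_\alpha}v(n)=u(\alpha)$ whenever $Qv=Ju$ and $\alpha<\kappa$.

**Lemma 3.** *$(J_{\omega_1})$ holds in ZFC. If* (U) *holds and $2^{<\mathfrak c}=\mathfrak c$, then $\mathfrak c$ is regular and $(J_{\mathfrak c})$ holds.*

*Proof.* Write $=^*$ for equality outside a finite set. We construct functions $\varphi_\alpha:\omega\to[0,\alpha]$, for $\alpha<\omega_1$, that take each value in $[0,\alpha]$ infinitely often and satisfy
$$\min(\varphi_\alpha,\beta)=^*\varphi_\beta\qquad(\beta<\alpha).\tag{2}$$
Let $\varphi_0=0$. Obtain $\varphi_{\alpha+1}$ from $\varphi_\alpha$ by splitting $\varphi_\alpha^{-1}(\alpha)$ into two infinite sets and assigning the value $\alpha+1$ on one of them.

For a limit $\alpha$, take $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\alpha$. We choose functions $\psi_k:\omega\to[0,\alpha_k]$ and distinct integers $n_k$ such that
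$$\psi_k=^*\varphi_{\alpha_k},\qquad\min(\psi_{k+1},\alpha_k)=\psi_k,\qquad\psi_k(n_i)=\alpha_k\quad(i\le k).$$
Start with $\psi_0=0$ and $n_0=0$. To get $\psi_{k+1}$, first change $\varphi_{\alpha_{k+1}}$ to $\psi_k$ at the finitely many places where $\min(\varphi_{\alpha_{k+1}},\alpha_k)\neq\psi_k$. Then assign the value $\alpha_{k+1}$ at $n_0,\dots,n_k$. Choose a new integer $n_{k+1}$ in the infinite set $\psi_{k+1}^{-1}(\alpha_{k+1})$.

Put $\varphi_\alpha=\sup_k\psi_k$. Then $\min(\varphi_\alpha,\alpha_k)=\psi_k$ for all $k$, and $\varphi_\alpha(n_i)=\alpha$ for all $i$. So $\varphi_\alpha$ is as required.

For $u\in\ell_\infty^b(\omega_1)$, put $Ju=Q(u\circ\varphi_\alpha)$, where $\alpha$ is any countable ordinal such that $u$ vanishes on $[\alpha,\omega_1)$. By (2), this does not depend on $\alpha$, and $J$ is a linear contraction. Put $B_\xi=\varphi_{\xi+1}^{-1}(\xi)$. For $\alpha>\xi$, (2) gives $\varphi_\alpha=^*\xi$ on $B_\xi$. This proves $(J_{\omega_1})$.

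Now assume (U) and $2^{<\mathfrak c}=\mathfrak c$. Since $2^{\operatorname{cf}(\mathfrak c)}>\mathfrak c$, the cardinal $\mathfrak c$ is regular. The algebra consisting of the bounded subsets of $\mathfrak c$ and their complements has cardinality $\mathfrak c$. Let $h$ embed it in $\mathcal P(\omega)/\mathrm{fin}$.

The assignment $\chi_A\mapsto Q\chi_{h(A)}$, for bounded $A$, extends to a linear contraction on the simple functions in $\ell_\infty^b(\mathfrak c)$. By density it extends to an operator $J$ on $\ell_\infty^b(\mathfrak c)$. Let $B_\alpha$ represent $h(\{\alpha\})$. The required limit formula holds for characteristic functions, and hence for all $u$. ∎

Call a sequence $(x_\alpha,y_\alpha)_{\alpha<\kappa}$ in $K^2$ *vanishing* if each $f\in C(K)$ satisfies $f(x_\alpha)=f(y_\alpha)$ for all sufficiently large $\alpha$. Call it *proper* if $x_\alpha\ne y_\alpha$ for all $\alpha$.

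Since $\kappa$ has uncountable cofinality, a sequence is vanishing whenever every neighbourhood of the diagonal contains a tail of it. In particular, $(x_\alpha,x)_{\alpha<\kappa}$ is vanishing if $x_\alpha\to x$.

**Lemma 4.** *Fix $J$ and $(B_\alpha)$ as in $(J_\kappa)$, and suppose $\operatorname{Ext}(C(K),c_0)=0$. For each vanishing sequence $(x_\alpha,y_\alpha)_{\alpha<\kappa}$, there is a bounded sequence $(\nu_n)$ of signed Radon measures on $K$ with*
$$\lim_{n\in B_\alpha}\nu_n(f)=f(x_\alpha)-f(y_\alpha)\qquad(f\in C(K),\ \alpha<\kappa).$$

*Proof.* By (F1), the operator $f\mapsto J\big((f(x_\alpha)-f(y_\alpha))_{\alpha<\kappa}\big)$ has a lifting. Let $\nu_n$ be its coordinates. ∎

**Proof of Theorem A(a).** The set $I$ of isolated points of $K$ is dense, and so uncountable. Let $N$ be the set of points all of whose neighbourhoods contain uncountably many points of $I$. By compactness, $N\ne\emptyset$. Since $K$ is scattered, some $x\in N$ has a compact neighbourhood $O$ with $O\cap N=\{x\}$. Note that $x\notin I$.

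Choose distinct points $x_\alpha\in I\cap O$, for $\alpha<\omega_1$. If $G$ is an open neighbourhood of $x$, then $O\setminus G$ is compact and misses $N$, so it contains only countably many points of $I$. Hence $x_\alpha\to x$.

Suppose $\operatorname{Ext}(C(K),c_0)=0$. By Lemma 3, we may apply Lemma 4 to $(x_\alpha,x)_{\alpha<\omega_1}$. Taking $f=\chi_{\{x_\alpha\}}$ gives $\lim_{n\in B_\alpha}\nu_n(\{x_\alpha\})=1$. So every $x_\alpha$ is an atom of some $\nu_n$. This is impossible, since countably many finite measures have only countably many atoms. ∎

## 5. A general nonvanishing criterion

**Proposition 5.** *Let $\kappa$ be regular and uncountable. Assume $(J_\kappa)$ and $2^{<\kappa}=\mathfrak c<2^\kappa$. Let $K$ be compact with $w(K)\ge\kappa$, and suppose that either*

- (i) *$K$ is scattered, or*
- (ii) *every closed subspace of $K$ of weight at least $\kappa$ carries a proper vanishing $\kappa$-sequence.*

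*Then $\operatorname{Ext}(C(K),c_0)\ne0$.*

*Proof.* Suppose $\operatorname{Ext}(C(K),c_0)=0$. Let $N$ be the set of points all of whose closed neighbourhoods have weight at least $\kappa$. By compactness, $N\neq\emptyset$.

*Case 1: $N$ has an isolated point $x$.* This always happens under (i).

Take a compact neighbourhood $O$ of $x$ with $O\cap N=\{x\}$. Call an open set $V\subseteq K$ *small* if $x\notin V$ and $w(\overline V)<\kappa$. Small sets cover $O\setminus\{x\}$. Since $w(O)\ge\kappa$, fewer than $\kappa$ of them do not suffice. So we can recursively choose points $x_\alpha\in O$ and small sets $V_\alpha$, for $\alpha<\kappa$, with
$$x_\alpha\in V_\alpha\setminus\bigcup_{\beta<\alpha}V_\beta .$$

A subspace $Z$ of weight less than $\kappa$ contains fewer than $\kappa$ of the points $x_\alpha$. Indeed, for each $x_\alpha\in Z$ choose a member $W_\alpha$ of a fixed base of $Z$ with $x_\alpha\in W_\alpha\subseteq V_\alpha$. These sets are pairwise distinct.

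If $G$ is an open neighbourhood of $x$, then $O\setminus G$ is covered by finitely many small sets, so it has weight less than $\kappa$. It follows that $x_\alpha\to x$.

Choose $f_\alpha\in C(K)$ vanishing off $V_\alpha$ with $f_\alpha(x_\alpha)=1$. For $A\subseteq\kappa$, apply Lemma 4 to the sequence whose $\alpha$-th term is $(x_\alpha,x)$ if $\alpha\in A$ and $(x,x)$ otherwise. We get measures $\nu^A_n$ with
$$\lim_{n\in B_\alpha}\nu_n^A(f_\alpha)=\chi_A(\alpha)\qquad(\alpha<\kappa).$$
Thus $A$ is determined by the restrictions of the measures $\nu^A_n$ to $W=\bigcup_{\alpha<\kappa}V_\alpha$.

We count the possible restrictions. Each $C(\overline{V_\alpha})$ has density less than $\kappa$, so there are at most $2^{<\kappa}=\mathfrak c$ signed Radon measures on $\overline{V_\alpha}$. By inner regularity, the restriction of a Radon measure to $W$ is concentrated on the union of countably many sets $V_\alpha$. Since $\kappa\le 2^{<\kappa}=\mathfrak c$, there are at most $(\kappa\cdot\mathfrak c)^\omega=\mathfrak c$ such restrictions, and at most $\mathfrak c$ sequences of them. So $2^\kappa\le\mathfrak c$, a contradiction.

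*Case 2: $N$ has no isolated point.*

Then (ii) holds and $N$ is infinite. Choose pairwise disjoint open sets $U_i$, for $i<\omega$, each meeting $N$. Each $U_i$ contains a closed set of weight at least $\kappa$. So there is a proper vanishing sequence $(x^i_\alpha,y^i_\alpha)_{\alpha<\kappa}$ whose points lie in $U_i$.

Enumerate the finite subsets of $\kappa$ as $(F_\alpha)_{\alpha<\kappa}$, and fix injections $j_\alpha:\mathcal P(F_\alpha)\to\omega$. For $A\subseteq\kappa$, put $c_A(\alpha)=j_\alpha(A\cap F_\alpha)$. For any finitely many distinct sets $A$, there is an $\alpha$ at which the values $c_A(\alpha)$ are pairwise distinct.

Since $\kappa$ has uncountable cofinality, the sequence $\big(x_\alpha^{c_A(\alpha)},y_\alpha^{c_A(\alpha)}\big)_{\alpha<\kappa}$ is vanishing. Let $(\nu^A_n)$ be given by Lemma 4, and choose an integer $r_A\geq\sup_n\|\nu^A_n\|$. The sets
$$S^A_n=\{i<\omega:|\nu_n^A|(U_i)>1/2\}$$
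have at most $2r_A$ elements.

Given $\alpha$, put $i=c_A(\alpha)$. Take a continuous $f:K\to[0,1]$ that vanishes off $U_i$ and satisfies $f(x^i_\alpha)=1$ and $f(y^i_\alpha)=0$. Then $\lim_{n\in B_\alpha}\nu_n^A(f)=1$, so
$$c_A(\alpha)\in S^A_n\quad\text{for all but finitely many }n\in B_\alpha.\tag{3}$$

There are only $\mathfrak c$ possible values of $\big(r_A,(S^A_n)_n\big)$. Since $2^\kappa>\mathfrak c$, infinitely many sets $A$ share one value $\big(r,(S_n)_n\big)$. Take $2r+1$ of them, and an $\alpha$ at which their values $c_A(\alpha)$ are distinct. By (3), some $S_n$ has at least $2r+1$ elements, a contradiction. ∎

**Proof of Theorem A(b).** Apply Lemma 3 and Proposition 5(i) with $\kappa=\omega_1$. ∎

**Proof of Theorem C.** By Lemma 3, $\mathfrak c$ is regular and $(J_{\mathfrak c})$ holds. We verify condition (ii) of Proposition 5 for $\kappa=\mathfrak c$. By (F3), it suffices to find a proper vanishing $\mathfrak c$-sequence in each compact space $L$ of weight exactly $\mathfrak c$.

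Let $\{f_\xi:\xi<\mathfrak c\}$ be dense in $C(L)$. Fewer than $\mathfrak c$ continuous functions cannot separate the points of $L$. So for each $\alpha<\mathfrak c$ there are $x_\alpha\neq y_\alpha$ in $L$ with $f_\xi(x_\alpha)=f_\xi(y_\alpha)$ for all $\xi<\alpha$. Every $f\in C(L)$ is the limit of a sequence of functions $f_\xi$, and the indices in such a sequence are bounded in $\mathfrak c$. Hence $(x_\alpha,y_\alpha)_{\alpha<\mathfrak c}$ is vanishing.

This proves the first assertion. The second follows from the first, (F2) and Theorem B. ∎

**Proof of Theorem D.** A compact space without a small diagonal carries a proper vanishing $\omega_1$-sequence. So if no nonmetrizable closed subspace of $K$ has a small diagonal, Lemma 3 and Proposition 5(ii) with $\kappa=\omega_1$ give $\operatorname{Ext}(C(K),c_0)\ne0$.

For the consistency assertion, add $\omega_2$ Cohen reals to a model of CH + $2^{\omega_1}=\omega_3$. In the extension, $\mathfrak c=\omega_2<2^{\omega_1}$. By (F4), every compact space with a small diagonal is metrizable there. ∎

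## 6. Proof of Theorem A(c)

Partition $K$ into finitely many clopen sets, each containing at most one point with no countable neighbourhood. One piece $L$ has cardinality $|K|$, and $C(L)$ is complemented in $C(K)$. So we may assume that there is exactly one such point, $\infty$.

By part (a), we may also assume that $K$ is separable. Identify its set of isolated points with $\omega$, and put $X=K\setminus(\omega\cup\{\infty\})$. Then $|X|=|K|\le\mathfrak c$. Since $C(K)^*=\ell_1(K)$, there are only $\mathfrak c$ operators $C(K)\to\ell_\infty$. By (F1), it suffices to construct $2^{|X|}$ distinct operators $C(K)\to C(\omega^*)$.

For each $y\in X$, fix a countable clopen neighbourhood $U_y$ in which all other points have smaller Cantor–Bendixson rank than $y$. Necessarily $\infty\notin U_y$. By induction on the rank of $y$, we define maps $\pi_y:U_y\cap\omega\to X$ such that:

1. for each $z\in U_y\cap X$, the maps $\pi_y$ and $\pi_z$ agree on $G\cap\omega$ for some neighbourhood $G\subseteq U_y\cap U_z$ of $z$;
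2. $\pi_y$ takes the value $y$ on an infinite set $C_y\subseteq U_y\cap\omega$ that converges to $y$.

The set $U_y\setminus\{y\}$ is countable, open and not compact. So it is a disjoint union of nonempty clopen sets $V_k$, $k<\omega$, each of which is either a singleton from $\omega$ or a subset of $U_{z_k}$ for some $z_k\in X\cap U_y\setminus\{y\}$. Pick $b_k\in V_k\cap\omega$. Put $\pi_y(b_k)=y$, and let $\pi_y=\pi_{z_k}$ on the rest of $V_k\cap\omega$.

Property 2 holds with $C_y=\{b_k:k<\omega\}$. Property 1 is trivial for $z=y$. For $z\in V_k\cap X$ it follows from property 1 for $\pi_{z_k}$, because $V_k\setminus\{b_k\}$ is a neighbourhood of $z$.

Let $e:\omega^*\to X\cup\{\infty\}$ be the continuous map that sends an ultrafilter to its limit in $K$. For $A\subseteq X$, put
$$E_A=\{p\in e^{-1}(X):\ \pi_{e(p)}^{-1}(A)\in p\}.$$
If $e(p)\in U_y$, then $\pi_y$ and $\pi_{e(p)}$ agree on a member of $p$, by property 1. So for such $p$ we have $p\in E_A$ if and only if $\pi_y^{-1}(A)\in p$. Therefore $\chi_{E_A}$ is continuous on the open set $e^{-1}(X)$.

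Define
$$T_Af=\chi_{E_A}\cdot\big(f\circ e-f(\infty)\big)\qquad(f\in C(K)).$$
This function is continuous on $e^{-1}(X)$. It is also continuous at each point of $e^{-1}(\infty)$, since the second factor vanishes there and the first is bounded. So $T_A:C(K)\to C(\omega^*)$ is a bounded operator.

If $y\in X$ and $p\in\omega^*$ contains $C_y$, then $e(p)=y$ and $T_A(\chi_{U_y})(p)=\chi_A(y)$. Hence the operators $T_A$, for $A\subseteq X$, are pairwise distinct. ∎

## References

[AMP] A. Avilés, W. Marciszewski, G. Plebanek, *Twisted sums of $c_0$ and $C(K)$-spaces: a solution to the CCKY problem*, Adv. Math. 369 (2020); arXiv:1902.07783.

[BFZ] J. Baumgartner, R. Frankiewicz, P. Zbierski, *Embedding of Boolean algebras in $P(\omega)/\mathrm{fin}$*, Fund. Math. 136 (1990), 187–192.

[CCKY] F. Cabello Sánchez, J. M. F. Castillo, N. J. Kalton, D. T. Yost, *Twisted sums with $C(K)$ spaces*, Trans. Amer. Math. Soc. 355 (2003), 4523–4541.

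[Ca] J. M. F. Castillo, *Nonseparable $C(K)$-spaces can be twisted when $K$ is a finite height compact*, Topology Appl. 198 (2016), 107–116.

[Co] C. Correa, *Nontrivial twisted sums for finite height spaces under Martin's Axiom*, arXiv:1808.00205.

[CT1] C. Correa, D. V. Tausk, *Nontrivial twisted sums of $c_0$ and $C(K)$*, J. Funct. Anal. 270 (2016), 842–853.

[CT2] C. Correa, D. V. Tausk, *Local extension property for finite height spaces*, arXiv:1801.08619.

[vDP] E. K. van Douwen, T. C. Przymusiński, *Separable extensions of first countable spaces*, Fund. Math. 105 (1980), 147–158.

[DH] A. Dow, K. P. Hart, *Reflecting Lindelöf and converging $\omega_1$-sequences*, arXiv:1211.2764.

[HJ] A. Hajnal, I. Juhász, *A consequence of Martin's axiom*, Indag. Math. 33 (1971), 457–463.

[Ju] I. Juhász, *On the weight-spectrum of a compact space*, Israel J. Math. 81 (1993), 369–379.

[LS] C. Lambie-Hanson, D. Schrittesser, *Generalized almost disjoint families and injective Banach spaces*, arXiv:2606.02040.

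[MP] W. Marciszewski, G. Plebanek, *Extension operators and twisted sums of $c_0$ and $C(K)$ spaces*, J. Funct. Anal. 274 (2018), 1491–1529.
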